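# The price of aggregating nonlinear estimators in Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $M$ estimators of a Gaussian mean, all computed from the same data, how close can one come to the risk of the best? The answer has been known for affine estimators. For Lipschitz estimators we give an explicit procedure with leading constant $1+\varepsilon$ and a dimension-free remainder of order $\varepsilon^{-1}\log M$. It needs no knowledge of the noise covariance. For arbitrary estimators we show that no dimension-free oracle inequality exists, and we find the exact price: in dimension $d$ with unit noise it is $d\operatorname{erf}\big(\log M/(2\sqrt d)\big)+O(\sqrt d)$. We apply both methods to periodic regression with unknown noise correlation.

## 1. The problem and previous results

Konev and Pergamenshchikov [KP10] study the model
$$dy_t=S(t)\,dt+d\xi_t,\qquad y_0=0,\quad 0\le t\le n, \tag{1}$$
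where $S\in L^2[0,1]$ is extended periodically and $\xi$ is Gaussian noise with unknown correlation. They start from arbitrary estimators $\tilde S_m$ with values in subspaces of dimension $d_m$, and from a known bound $\lambda^*$ on the noise covariance. They select an estimator with risk at most
$$\min_m\Big\{3\,\mathbb E\|\tilde S_m-S\|^2+C\lambda^*\frac{l_md_m}{n}\Big\}+\frac{C\lambda^*}{n}, \tag{2}$$
where $l_m\ge1$ and $\sum_m e^{-l_md_m}\le 1$.

Their aim was to profit from estimators that improve on least squares. But the penalty in (2) exceeds the entire variance of least squares. The underlying question is what it really costs to match the best of several nonlinear estimators, each judged by its risk on the full data. For noise of variance $\sigma^2$ in $\mathbb R^d$, the best results we know are these.

* **Fixed vectors.** The optimal excess risk is of order $\sigma^2\log M$ [N00, T03, DRZ12]. Sample splitting or cloning [N00] extends this to any estimators, but the benchmark becomes their risk on noisier data.
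* **Affine estimators.** The same rate holds without splitting, for linear parts of bounded norm [LB06, DS12, B18]. Peng [P26] recently settled convex aggregation of affine estimators and notes the difficulty of the nonlinear case. In model (1), sharp inequalities are known for weighted least squares [KP09] and for particular shrinkage versions of it [PP18].
* **Lipschitz estimators.** Bellec and Zhang [BZ21] analyse selection by Stein's unbiased risk estimate. Their remainder for the norm of the error is polynomial in $M$ and, in the worst case, of order $\sigma d^{1/4}$.
* **Arbitrary estimators.** The bounds in [FP07, KP10, BGH14] have a leading constant above one and a penalty proportional to a model dimension.

## 2. Results

Throughout, $M\ge2$, $\ell=\log M$, and $C,c$ are positive absolute constants. We write $R(f,\theta)=\mathbb E_\theta\|f-\theta\|^2$ and, for a random vector, $\|X\|_2=(\mathbb E\|X\|^2)^{1/2}$.

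### 2.1 Lipschitz estimators

We observe $Y=\theta+Z$ and $W$ in $\mathbb R^d$, where $(Z,W)$ is centred Gaussian and
$$\operatorname{Cov}(Z,W)=\operatorname{diag}(\Sigma,\Sigma)+K,\qquad \Sigma\succeq0,\quad K\succeq0. \tag{3}$$
The left side is the joint $2d\times2d$ covariance matrix. Both $\Sigma$ and $K$ are unknown.

Two cases have $K=0$. If the covariance of $Z$ is known, $W$ can be simulated. If there are two independent replicates with arbitrary unknown covariance, let $Y$ and $W$ be their half-sum and half-difference.

Let $f_1,\dots,f_M:\mathbb R^d\to\mathbb R^d$ be $L$-Lipschitz, with $L\ge1$. Every least squares fit with a convex penalty or constraint has $L=1$. This covers the Lasso, total variation, nuclear norm and isotonic fits. The positive-part James–Stein estimator has $L=2$.

**Procedure.** Fix $\varepsilon\in(0,1]$ and put $\eta=\varepsilon/(8L)$, $\gamma=1-\eta$, $s=\sqrt{1-\gamma^2}$.

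1. For each $j$, solve the fixed-point equation
$$g_j=f_j(\gamma Y+sW+\eta g_j). \tag{4}$$
The right side is a contraction in $g_j$ with ratio at most $1/8$.
2. Put $V=Y-(\gamma/s)W$ and $g_\omega=\sum_j\omega_jg_j$. Output $\hat f=g_{\hat\omega}$, where $\hat\omega$ minimises over the probability simplex
$$\tfrac12\|V-g_\omega\|^2+\tfrac12\sum_j\omega_j\|V-g_j\|^2. \tag{5}$$

**Theorem 1.** For all $\theta$, $\Sigma$ and $K$,
$$R(\hat f,\theta)\le(1+\varepsilon)\,\mathbb E\min_j\|f_j(Y)-\theta\|^2+\frac{64}{\varepsilon}\Big(L\|\Sigma\|_{\rm op}\log M+L^2\operatorname{tr}K\Big).$$

The order $\log M$ is necessary already for fixed vectors. The next result removes the tuning parameter, and replaces the polynomial remainder of [BZ21] by a logarithmic one.

**Corollary 2.** Let $Y\sim N(\theta,\sigma^2I_d)$ with $\sigma$ known, and put $R_*=\min_jR(f_j,\theta)$. An explicit randomised estimator satisfies, for all $\theta$,
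$$\sqrt{R(\hat f,\theta)}\le\sqrt{R_*}+C\sigma\sqrt{L\log\big(M(2+R_*/\sigma^2)\big)}.$$

Now consider (1) with an integer $n\ge2$ and an orthonormal basis $(\phi_k)$ of $L^2[0,1]$. We make two assumptions on the noise:

* $\xi$ is a coordinate of a solution of $dX=AX\,dt+B\,dw$ in $\mathbb R^q$, where $X_0$ is centred Gaussian and independent of the Brownian motion $w$;
* $\operatorname{Var}\int_0^nh\,d\xi\le\lambda\int_0^nh^2$ for all $h$.

Both examples of [KP10] qualify. In particular, consider the Ornstein–Uhlenbeck noise
$$d\xi=-a\xi\,dt+dw,\qquad a\ge0, \tag{6}$$
which is stationary for $a>0$ and equals $w$ for $a=0$. Here the variance above is $\int h^2-\frac a2\iint e^{-a|t-u|}h(t)h(u)\le\int h^2$. So $q=\lambda=1$ for every $a$.

For any $d$, and $k\le d$, set
$$Y_k=\frac1n\int_0^n\phi_k\,dy,\qquad W_k=\frac1{\sqrt{2n}}\Big(\int_0^1\phi_k\,dy-\int_1^2\phi_k\,dy\Big).$$
Let $\tilde S_j$ and $\hat S$ be the functions with coefficient vectors $f_j(Y)$ and $\hat f$.

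**Corollary 3.** The estimator $\hat S$ uses none of $A,B,q,\lambda$, and
$$\mathbb E\|\hat S-S\|^2\le(1+\varepsilon)\,\mathbb E\min_j\|\tilde S_j-S\|^2+\frac{64\lambda}{\varepsilon n}\big(L\log M+4qL^2\big).$$

For Lipschitz candidates, this removes the factor 3, the dimension penalty and the need to know $\lambda^*$ in (2).

### 2.2 Arbitrary estimators

For $Y\sim N(\theta,I_d)$, define the *price of aggregation* by
$$\mathcal P(d,M)=\sup_{f_1,\dots,f_M}\ \inf_{\hat f}\ \sup_\theta\Big[R(\hat f,\theta)-\min_jR(f_j,\theta)\Big].$$
The estimators are arbitrary measurable maps, and $\theta$ ranges over the points where the minimum is finite. For noise variance $\sigma^2$ the price is multiplied by $\sigma^2$.

**Theorem 4.** For all $d\ge1$ and $M\ge2$,
$$\Big(1-\frac C{\sqrt d}\Big)\,d\operatorname{erf}\Big(\frac{\log M}{2\sqrt d}\Big)\le\mathcal P(d,M)\le d\operatorname{erf}\Big(\frac{\log M}{2\sqrt d}\Big)+C\sqrt d,$$
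and $\mathcal P(d,M)\asymp\min(d,\sqrt d\log M)$. The upper bound is achieved by a convex combination $\sum_j\omega_j(Y)f_j(Y)$.

The two bounds are asymptotically equal whenever $d,M\to\infty$. In particular,
$$\mathcal P(d,M)\sim\sqrt{d/\pi}\,\log M\qquad\text{when }1\ll\log M\ll\sqrt d.$$

In infinite dimension, an effective dimension takes the place of $d$. Let $\phi_1\equiv1$, let $S_k$ be the projection of $S$ on $\phi_1,\dots,\phi_k$, and put
$$\rho_n(S)=\min_{k\ge1}\big\{\|S-S_k\|^2+k/n\big\}.$$

**Theorem 5.** Consider (1) with the noise (6), where $a\ge0$ is unknown. Let $\tilde S_1,\dots,\tilde S_M$ be arbitrary $L^2[0,1]$-valued estimators based on the whole path, and let $\varepsilon>0$. There is a convex combination $\hat S=\sum_j\omega_j(y)\tilde S_j$ such that, for all $S$ and $a$,
$$\mathbb E\|\hat S-S\|^2\le\min_j\mathbb E\|\tilde S_j-S\|^2+(1+a^2)\Big(\varepsilon\rho_n(S)+\frac1n\Big)+\frac{C\log^2M}{\varepsilon n}.$$
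For $\varepsilon\le c$, the last term is optimal up to a constant factor.

For the nested models of [KP10] we have $\rho_n(S)\le\mathbb E\|\tilde S_m-S\|^2+d_m/n$. Writing $\varepsilon'=(1+a^2)\varepsilon$, the factor 3 in (2) thus becomes $1+\varepsilon'$, and the dimension penalty becomes $\varepsilon'd_m/n$.

### 2.3 The three classes are different

**Proposition 6.** Let $Y\sim N(\theta,I_d)$.

(a) For every $A>0$ there are a dimension $d$ and two estimators $f_1,f_2$ such that no estimator satisfies $R(\hat f,\theta)\le A\min_jR(f_j,\theta)+A$ for all $\theta$.

(b) For all large $d$ there are two 1-Lipschitz estimators such that every estimator has $\sup_\theta[R(\hat f,\theta)-\min_jR(f_j,\theta)]\ge c\log d$.

So a dimension-free inequality holds with leading constant $1$ for affine estimators. For Lipschitz estimators it holds with $1+\varepsilon$ but not with $1$. For arbitrary estimators it holds with no constant.

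We do not determine the best dependence on $\varepsilon$ in Theorem 1, nor the exact constant in Theorem 4 for fixed $M$. The weights in Theorems 4 and 5 come from a minimax argument, and we do not claim that they can be computed efficiently.

## 3. Proofs for Lipschitz estimators

The rotation of $(Y,W)$ is Nemirovski's cloning [N00], and Step 2 is Q-aggregation [DRZ12]. The additional ingredient is (4), which undoes the inflation of the noise caused by cloning. For proximal maps, (4) is the classical resolvent identity [BC17, Ch. 23].

We first record a variant of the Q-aggregation bound of [DRZ12, B18].

**Lemma 7.** Let $V=\theta+\zeta+e$, where $\zeta$ is centred Gaussian with covariance at most $vI$ and is independent of the finite family $(g_j)$. The random vector $e$ is arbitrary. Let $(\pi_j)$ be a positive probability vector and $p_j=8v\log(1/\pi_j)$. If $\hat\omega$ minimises (5) plus $\sum_j\omega_jp_j$, then $\hat g=g_{\hat\omega}$ satisfies
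$$\mathbb E\|\hat g-\theta\|^2\le\mathbb E\min_k\{\|g_k-\theta\|^2+p_k\}+4\,\mathbb E\|e\|^2.$$

*Proof.* Let $k$ attain the minimum, and put $u_j=g_j-g_k$. The criterion is $\frac12\|V-g_\omega\|^2$ plus a linear function of $\omega$. Its value at the $k$-th vertex therefore exceeds its minimum by at least $\frac12\|g_k-\hat g\|^2$. Apply the identity
$$\sum_j\hat\omega_j\|x-g_j\|^2=\|x-\hat g\|^2+\sum_j\hat\omega_j\|g_j-\hat g\|^2$$
with $x=V$ and with $x=g_k$. This gives
$$\|V-g_k\|^2+p_k\ge\|V-\hat g\|^2+\sum_j\hat\omega_j\big(\tfrac12\|u_j\|^2+p_j\big).$$
Expand the squares and use $2\langle e,u_j\rangle\le\frac14\|u_j\|^2+4\|e\|^2$ to get
$$\|\hat g-\theta\|^2\le\|g_k-\theta\|^2+p_k+4\|e\|^2+\max_jD_j,$$
where $D_j=2\langle\zeta,u_j\rangle-\tfrac14\|u_j\|^2-p_j$. Conditioning on $(g_j)$ shows that $\mathbb Ee^{D_j/(8v)}\le\pi_j$. Jensen's inequality then gives $\mathbb E\max_jD_j\le0$. ∎

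**Proof of Theorem 1.** Put $Z'=\gamma Z+sW$ and $Z''=sZ-\gamma W$. The argument of $f_j$ in (4) equals $\theta+Z'+\eta(g_j-\theta)$. The Lipschitz property gives
$$\|g_j-\theta\|\le(1-L\eta)^{-1}\|f_j(\theta+Z')-\theta\|. \tag{7}$$

Let $\kappa=\operatorname{tr}K$. By (3), we may realise $(Z,W)$ as a pair of independent $N(0,\Sigma)$ vectors plus an independent perturbation of mean square $\kappa$. The rotation to $(Z',Z'')$ preserves this structure.

The $g_j$ are functions of $Z'$, while $V=\theta+Z''/s$ and $s^2\ge\eta$. So Lemma 7 applies with uniform weights, $v=\|\Sigma\|_{\rm op}/\eta$ and $\mathbb E\|e\|^2\le\kappa/\eta$. With uniform weights the added penalty is constant, so the minimiser is that of (5).

The function $\mathcal L(z)=\min_j\|f_j(\theta+z)-\theta\|$ is $L$-Lipschitz. Both $Z$ and $Z'$ lie within $L^2$-distance $\sqrt\kappa$ of an $N(0,\Sigma)$ vector. Hence $\|\mathcal L(Z')\|_2\le\|\mathcal L(Z)\|_2+2L\sqrt\kappa$, and
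$$R(\hat f,\theta)\le(1-\varepsilon/8)^{-2}\big(\|\mathcal L(Z)\|_2+2L\sqrt\kappa\big)^2+\frac{8L}{\varepsilon}\big(8\|\Sigma\|_{\rm op}\ell+4\kappa\big).$$
To finish, use $(1-\varepsilon/8)^{-2}\le1+\varepsilon/3$ and $(x+y)^2\le(1+\varepsilon/2)x^2+3y^2/\varepsilon$. ∎

**Proof of Corollary 2.** Take $\sigma=1$. Add the identity map to the list, so that $R_*\le d$; this only changes $C$. Fix $N\ge1$ with $4^N\ge d$.

Let $X_t$ be $tY$ plus an independent $d$-dimensional Brownian bridge. Then $X$ is a Brownian motion on $[0,1]$ with drift $\theta$. For $k\ge1$ put $t_k=1-2^{-k}/L$, and solve
$$g_{jk}=f_j\big(X_{t_k}/\sqrt{t_k}+(1-\sqrt{t_k})\,g_{jk}\big).$$
As in (7),
$$\mathbb E\|g_{jk}-\theta\|^2\le(1-2^{-k})^{-2}R(f_j,\theta)\le(1+6\cdot2^{-k})R(f_j,\theta).$$

The vector $V_k=(X_{t_{k+1}}-X_{t_k})/(t_{k+1}-t_k)$ is $N(\theta,2^{k+1}LI)$ and independent of the past. Start from $\hat f_0=0$. Obtain $\hat f_k$ from Lemma 7 with $V=V_k$, giving weight $1-4^{-k}$ to $\hat f_{k-1}$ and weight $4^{-k}/M$ to each $g_{jk}$.

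Keeping the previous estimator at stage $i$ costs $-16L2^i\log(1-4^{-i})\le32L2^{-i}$. So for every $k\le N$,
$$R(\hat f_N,\theta)\le(1+6\cdot2^{-k})R_*+16L2^k\log(4^kM)+32L.$$
Put $A=L\log(M(2+R_*))\ge1$, and take the least $k\ge1$ with $4^k\ge R_*/A$. Then $k\le N$, $4^k\le4(1+R_*/A)$ and $L\log(4^kM)\le2A$. The risk is therefore at most $R_*+70\sqrt{AR_*}+96A\le(\sqrt{R_*}+35\sqrt A)^2$. ∎

**Proof of Corollary 3.** Let $Z^{(i)}=(\int_{i-1}^i\phi_k\,d\xi)_{k\le d}$. By linearity and time homogeneity,
$$Z^{(i)}=\Lambda X_{i-1}+N_i,\qquad X_i=e^AX_{i-1}+U_i,$$
where $\Lambda$ is a fixed matrix and the pairs $(N_i,U_i)$ are i.i.d. Gaussian and independent of $X_0$. Write $N_i=\Lambda'U_i+N_i^*$ with $N_i^*$ independent of $U_i$.

Then $Z^{(i)}=N_i^*+e_i$, where the i.i.d. sequence $(N_i^*)$ is independent of $(e_i)$. All the $e_i$ lie in the sum of the ranges of $\Lambda$ and $\Lambda'$, which has dimension at most $2q$. Since $Z=n^{-1}\sum_iZ^{(i)}$ and $W=(Z^{(1)}-Z^{(2)})/\sqrt{2n}$, condition (3) holds with $\Sigma=\operatorname{Cov}(N_1^*)/n$ and $\operatorname{rank}K\le4q$.

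The $2d$ integrands defining $(Y,W)$ are orthogonal in $L^2[0,n]$, each with squared norm $1/n$. So the matrix (3) is at most $(\lambda/n)I$. This gives $\|\Sigma\|_{\rm op}\le\lambda/n$ and $\operatorname{tr}K\le4q\lambda/n$. Apply Theorem 1 and add the common term $\sum_{k>d}\langle S,\phi_k\rangle^2$. ∎

## 4. Aggregation is dual to side information

Consider a dominated experiment $(P_\vartheta)$ with observation $y$, and a target $\theta=\theta(\vartheta)$ in a separable Hilbert space. Let $(\vartheta,J)$ be random, with $J\in\{1,\dots,M\}$ and $\mathbb E\|\theta\|^2<\infty$. Given $(\vartheta,J)$, let $y\sim P_\vartheta$. Define
$$m=\mathbb E[\theta\mid y],\qquad m_j=\mathbb E[\theta\mid y,J=j],\qquad q_j=\mathbb P(J=j\mid y).$$
Learning $J$ lowers the Bayes risk by
$$\Delta=\mathbb E\|\theta-m\|^2-\mathbb E\|\theta-m_J\|^2=\mathbb E\|m_J-m\|^2.$$

**Lemma 8.** (a) Every estimator satisfies $\sup_\vartheta[R(\hat f,\vartheta)-\min_jR(m_j,\vartheta)]\ge\Delta$.

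(b) Let $r$ be a finite nonnegative function. Suppose that $\Delta\le\mathbb Er(\vartheta)$ for every finitely supported law of $(\vartheta,J)$. Then for any $f_1,\dots,f_M$ there are measurable convex weights $\omega_j(y)$ such that $f_\omega=\sum_j\omega_jf_j$ satisfies
$$R(f_\omega,\vartheta)\le b(\vartheta):=\min_jR(f_j,\vartheta)+r(\vartheta)\qquad\text{for all }\vartheta.$$

In particular, $\mathcal P(d,M)$ is the supremum of $\Delta$ over finitely supported laws of $(\theta,J)$.

*Proof.* For (a), average over $(\vartheta,J)$. We have $\mathbb ER(\hat f,\vartheta)\ge\mathbb E\|\theta-m\|^2$ and $\mathbb E\min_jR(m_j,\vartheta)\le\mathbb E\|\theta-m_J\|^2$.

For (b), discard the points where $b=\infty$. Take a finitely supported prior, and let $J=J(\vartheta)$ index the best estimator. Then $f_q=\mathbb E[f_J\mid y]$, so $f_q-m=\mathbb E[f_J-m_J\mid y]$. By Jensen's inequality and orthogonality,
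$$\mathbb E\|f_q-\theta\|^2\le\mathbb E\|f_J-m_J\|^2+\mathbb E\|m-\theta\|^2=\mathbb E\|f_J-\theta\|^2+\Delta\le\mathbb Eb(\vartheta). \tag{8}$$

Let $P_0$ be a dominating probability measure. The weight functions form a convex, weakly compact subset of $L^2(P_0;\mathbb R^M)$. Each map $\omega\mapsto R(f_\omega,\vartheta)$ is convex, and lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous. By compactness, it suffices to satisfy the required inequalities on each finite set $F$ of parameters.

Let $\mathcal C\subset\mathbb R^F$ consist of the vectors that dominate $(R(f_\omega,\vartheta)-b(\vartheta))_{\vartheta\in F}$ for some $\omega$. This set is closed, convex, upward closed and bounded below. It is nonempty by (8).

If $0\notin\mathcal C$, separation gives $\pi\ge0$ with $\inf_{x\in\mathcal C}\langle\pi,x\rangle>0$. Since $\mathcal C$ is bounded below, we may perturb and normalise $\pi$ to a strictly positive probability vector. This contradicts (8) for the prior $\pi$. ∎

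We shall use the random variable $H=-\log q_J\ge0$. Since $\mathbb Ee^H\le M$, we have $\mathbb P(H>\ell+x)\le e^{-x}$, and so
$$\|(H-\ell)_+\|_2\le\sqrt2. \tag{9}$$

## 5. Proof of Theorem 4

Put $h(u)=\mathbb P(|N(0,2d)-u|\le\ell)$ and $\delta=\min(d^{-1/2},\ell/d)$. Then
$$h\le h(0)=\operatorname{erf}\big(\ell/(2\sqrt d)\big),\qquad|h'|\le C\delta,\qquad\delta\le Ch(0)/\sqrt d.$$
By the Berry–Esseen and local limit theorems, the laws $\chi^2_{d+2}$ and $N(d,2d)$ have distribution functions within $C/\sqrt d$ and densities within $C/d$. Thus, for all $u$,
$$\big|\mathbb P(|\chi^2_{d+2}-d-u|\le\ell)-h(u)\big|\le C\delta. \tag{10}$$

### 5.1 Upper bound

By Lemma 8 and (10), it suffices to prove, for finitely supported $(\theta,J)$, that
$$\Delta\le d\sup_x\mathbb P(x\le\chi^2_{d+2}\le x+2\ell)+6\sqrt d. \tag{11}$$
Since $\Delta\le\mathbb E\|Y-\theta\|^2=d$, we may assume $d\ge3$.

Write $Z=Y-\theta$, $Q=\|Z\|^2$ and $v=m_J-m$. Differentiating the Gaussian mixture densities gives
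$$v=-\nabla H,\qquad\operatorname{div}v=\operatorname{tr}\operatorname{Cov}(\theta\mid Y,J)-\operatorname{tr}\operatorname{Cov}(\theta\mid Y)\ge-\mathbb E[Q\mid Y]. \tag{12}$$
The field $v$ and its first derivatives are bounded. This justifies the integrations by parts below, which are made conditionally on $(\theta,J)$. Since $\mathbb E[v\mid Y]=0$,
$$\Delta=\mathbb E\langle v,\theta\rangle=-\mathbb E\langle v,Z\rangle.$$
We split this expression with a radial cutoff.

Let $p_d$ be the $\chi^2_d$ density, and put $G(x)=2xp_d(x)=2d\,p_{d+2}(x)$. Then $G'(x)=(d-x)p_d(x)$. Choose $t>0$ so that $\{G\ge t\}=[x_1,x_2]$ has length $2\ell$. Note that $x_1<d<x_2$. Put $\psi=\min(1,t/G)$ and $\chi=1-\psi$. On $(x_1,x_2)$ we have $2x\psi'(x)=(x-d)\psi(x)$.

*The part with $\psi$.* Gaussian integration by parts gives $-\mathbb E[\psi(Q)\langle v,Z\rangle]=\mathbb E[HD]$, where
$$D=(Q-d)\psi(Q)-2Q\psi'(Q)=(Q-d)\mathbf 1\{Q\notin[x_1,x_2]\}.$$
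Here $\mathbb ED_+=G(x_2)=t$ and $\|D\|_2\le\sqrt{2d}$. By $H\ge0$ and (9),
$$-\mathbb E[\psi(Q)\langle v,Z\rangle]\le\ell t+2\sqrt d. \tag{13}$$

*The part with $\chi$.* This time we move the derivative onto $v$. By (12),
$$-\mathbb E[\chi(Q)\langle v,Z\rangle]\le\mathbb E\big[\chi(Q)\,\mathbb E[Q\mid Y]\big]+\mathbb E\big|2\chi'(Q)\langle v,Z\rangle\big|.$$
Since $\operatorname{Var}Q=2d$, the first term is at most $\mathbb E[\chi(Q)Q]+\sqrt{2d}$. Since $|2\chi'(x)|\le|x-d|/x$, the second is at most
$$\|v\|_2\Big(\mathbb E\frac{(Q-d)^2}{Q}\Big)^{1/2}\le\sqrt d\,\Big(\frac{2d}{d-2}\Big)^{1/2}\le\sqrt{6d}.$$
Finally,
$$\mathbb E[\chi(Q)Q]=\frac12\int_{x_1}^{x_2}(G-t)=d\,\mathbb P(x_1\le\chi^2_{d+2}\le x_2)-\ell t.$$
Adding (13) cancels the term $\ell t$. This proves (11), because $2+\sqrt2+\sqrt6<6$.

### 5.2 Lower bound

We use random constellations near their decoding threshold [Po94, IZF13]. The Bayes risk of a good code is known to change abruptly at such a threshold [MGS10].

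The prior $\theta=\pm e_1$, with $J$ the sign, gives $\mathcal P(d,M)\ge c$. So we may assume $d\ge2$. We may also assume $\ell\le d$: the price is nondecreasing in $M$, and $h(0)\ge1-C/\sqrt d$ at $M=\lfloor e^d\rfloor$.

**Step 1: the Bayes risk of a random constellation.** Let $\varphi(x)=e^{-\|x\|^2/2}$. For a Poisson process $(x_k)$ of intensity $\mu$ in $\mathbb R^d$, put
$$T_\mu=\sum_k\varphi(x_k),\qquad T'_\mu=\sum_kx_k\varphi(x_k).$$

Draw $X_1,\dots,X_N$ independently and uniformly from a cube $B$, and let $\theta$ be uniform on these points. Let $N\to\infty$ with $N/|B|\to\mu$. We claim that the Bayes risk, averaged over the points, tends to $\mathbb EF(T_\mu)$, where
$$F(u)=\mathbb E\Big[Q\,\frac{u}{e^{-Q/2}+u}\Big],\qquad Q\sim\chi^2_d.$$

By symmetry, take $Y=X_1+Z$. The averaged Bayes risk is $d-\mathbb E\langle Z,\hat Z\rangle$, where the posterior mean of the noise is
$$\hat Z=\frac{Z\varphi(Z)+\sum_{i\ge2}(Y-X_i)\varphi(Y-X_i)}{\varphi(Z)+\sum_{i\ge2}\varphi(Y-X_i)}.$$
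Given $(X_1,Z)$, the two sums have joint characteristic function
$$\Big(1+\frac1{|B|}\int_{Y-B}\big(e^{\mathrm i(\alpha+\langle\beta,x\rangle)\varphi(x)}-1\big)\,dx\Big)^{N-1}.$$
The integrand is integrable on $\mathbb R^d$, and $Y-B$ contains any fixed ball with probability tending to one. So the sums converge in law, jointly with $Z$, to $(T_\mu,T'_\mu)$ independent of $Z$.

The bound $\mathbb E\langle Z,\hat Z\rangle^2\le\mathbb E\|Z\|^4$ gives uniform integrability. The contribution of $T'_\mu$ has mean zero, because $(T_\mu,T'_\mu)$ and $(T_\mu,-T'_\mu)$ have the same law. Hence
$$\mathbb E\langle Z,\hat Z\rangle\to\mathbb E\frac{\|Z\|^2\varphi(Z)}{\varphi(Z)+T_\mu},$$
which proves the claim.

**Step 2: revealing the group.** Take $M$ independent groups of $N$ points. Let $\theta$ be uniform on all $MN$ points, and let $J$ be its group. By Lemma 8(a) and Step 1,
$$\mathcal P(d,M)\ge\mathbb EF(T_{M\mu})-\mathbb EF(T_\mu).$$
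The variable $T_{M\mu}$ is distributed as a sum of $M$ independent copies of $T=T_\mu$. Since $F$ is concave, $\mathbb EF(T_{M\mu})\ge\mathbb EF(MT)$.

Let $\Lambda$ be an independent standard logistic variable. Since $xp_d(x)=d\,p_{d+2}(x)$, we have $F(u)=d\,\mathbb P(\Lambda\le\frac12\chi^2_{d+2}+\log u)$. Therefore
$$\mathcal P(d,M)\ge d\,\mathbb P\big(|\chi^2_{d+2}-d-U|\le\ell\big),\qquad U=2\Lambda-2\log T-\ell-d, \tag{14}$$
where $U$ is independent of the $\chi^2$ variable.

**Step 3: there is an intensity for which $\mathbb E|U|\le C$.** Order the Poisson points by norm. Then $\|x_k\|^2=r\tau_k^{2/d}$, where the $\tau_k$ are the arrival times of a unit-rate Poisson process and the ball of radius $\sqrt r$ has volume $1/\mu$. Thus
$$T=T(r)=\sum_k\exp(-r\tau_k^{2/d}/2).$$
The bounds $-r\tau_1^{2/d}/2\le\log T\le T$ show that $\log T$ is square integrable. The function $r\mapsto\mathbb E\log T(r)$ is continuous, and it tends to $+\infty$ as $r\to0$.

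At $r=ed$ we have $\mathbb ET=\Gamma(d/2+1)(2/r)^{d/2}\le e^{-d/2}$. Since $T(2r)\le T(r)^2$, it follows that $\mathbb E\log T(2ed)\le-d$. So some $r\le2ed$ has $\mathbb E\log T=-(d+\ell)/2$, that is, $\mathbb EU=0$. Fix this $r$.

The Poincaré inequality for Poisson processes, combined with the Mecke formula [LP17, Chs. 18 and 4], bounds the variance of a square-integrable functional by the expected sum of its squared changes when one point is deleted. With $\omega_k=\varphi(x_k)/T$, this reads
$$\operatorname{Var}(\log T)\le\mathbb E\sum_k\log^2(1-\omega_k).$$
For $k\ge2$ we have $\omega_k\le1/2$, so $\log^2(1-\omega_k)\le2\omega_k$. These terms sum to at most 2. For $k=1$,
$$-\log(1-\omega_1)\le\log\frac{2\varphi(x_1)}{\varphi(x_2)}=\log2+\frac r2\big(\tau_2^{2/d}-\tau_1^{2/d}\big)\le\log2+2e(1+\tau_2)\log\frac{\tau_2}{\tau_1}.$$
The last expression is square integrable and does not depend on $d$ or $M$. Hence $\mathbb EU^2\le C$.

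Now (10) and (14) give
$$\mathcal P(d,M)\ge d\,\mathbb Eh(U)-Cd\delta\ge d\,h(0)-Cd\delta\ge(1-C/\sqrt d)\,d\,h(0).$$
Together with $\mathcal P\ge c$ and the upper bound, this also gives $\mathcal P(d,M)\asymp\min(d,\sqrt d\,\ell)$. ∎

## 6. Proof of Theorem 5

The parameter is $\vartheta=(S,a)$. By Girsanov's theorem, Wiener measure dominates the experiment. Fix a finitely supported law of $(\vartheta,J)$. We bound $\Delta$ and then apply Lemma 8(b).

For $2\le k<2^N$, put
$$Y_k=n^{-1/2}\int_0^n\phi_k\,dy,\qquad\theta_k=\sqrt n\,\langle S,\phi_k\rangle,\qquad Z=Y-\theta.$$
Given $\vartheta$, the covariance of $Z$ is at most $I$. Let
$$x=\mathbb E[\theta\mid y,J]-\mathbb E[\theta\mid y],\qquad\Delta_N=\mathbb E\|x\|^2.$$
The coefficient of $\phi_1$ can be estimated with risk at most $1/n$. Hence $n\Delta\le1+\sup_N\Delta_N$.

**Step 1: the score is close to the noise.** In this step $\vartheta$ is fixed. For $k\ge2$, the function $\Phi_k(t)=\int_0^t\phi_k$ is periodic. The path $y$ is equivalent to the pair $(Y,U)$, where
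$$U_t=y_t-n^{-1/2}\sum_kY_k\Phi_k(t).$$
Given $U$, the vector $Y$ is $N(\mu,\Sigma)$, where $\Sigma\preceq I$ depends only on $a$. Define
$$\zeta_k^0=n^{-1/2}\int_0^n(\phi_k+a\Phi_k)\,dw.$$
From $\xi_t=e^{-at}\xi_0+\int_0^te^{-a(t-u)}dw_u$ we get $\mathbb E[y_t\zeta_k^0]=n^{-1/2}\Phi_k(t)$. So the cross-covariance of $Y$ and $\zeta^0$ is $I$, and $\zeta^0$ is independent of $U$. The cross-covariance of $Y-\mu$ and $\zeta^0$ is then also $I$.

It follows that $\Sigma$ is invertible and $I\preceq\Sigma^{-1}\preceq\operatorname{Cov}(\zeta^0)$. Bessel's inequality gives $\sum_k\Phi_k(t)^2\le t$ on $[0,1]$, and $\int_0^1\phi_k\Phi_k=0$. Hence
$$\operatorname{tr}(\Sigma^{-1}-I)\le a^2\sum_k\int_0^1\Phi_k^2\le a^2.$$
Put $\zeta=\Sigma^{-1}(Y-\mu)$. Then
$$\|\Sigma^{-1}\|_{\rm op}\le1+a^2,\qquad\mathbb E_\vartheta\|Z-\zeta\|^2=\operatorname{tr}\big(\operatorname{Cov}(Z)-2I+\Sigma^{-1}\big)\le a^2. \tag{15}$$

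**Step 2: a pilot estimator.** On each block $B=\{2^i,\dots,2^{i+1}-1\}$, of size $b=2^i$, put
$$\tilde\theta_B=\big(1-2\sqrt b/\|Y_B\|\big)_+Y_B.$$
This map is 1-Lipschitz, with symmetric Jacobian $\nabla\tilde\theta$. We claim that
$$\mathbb E_\vartheta\big[\|\tilde\theta-\theta\|^2+\operatorname{tr}((\nabla\tilde\theta)^2)\big]\le Cn\rho_n(S). \tag{16}$$

A block always contributes at most $(\|Z_B\|+2\sqrt b)^2+b$. This has mean at most $10b$ and $L^2$ norm at most $Cb$. When $\|Y_B\|<2\sqrt b$, the block contributes exactly $\|\theta_B\|^2$. If $\|\theta_B\|^2\le b/4$, Gaussian concentration gives $\mathbb P(\|Y_B\|\ge2\sqrt b)\le e^{-b/8}$.

So in all cases the mean contribution is at most $40\min(\|\theta_B\|^2,b)+Cbe^{-b/16}$. For any $k$, the blocks meeting $\{1,\dots,k\}$ have total size at most $2k$. Summing over the blocks proves (16).

**Step 3: integration by parts.** Given $U$ and $J$, the law of $Y$ is a finite Gaussian mixture. Differentiating in $Y$ with $U$ fixed gives
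$$v:=-\nabla H=\mathbb E[\zeta\mid y]-\mathbb E[\zeta\mid y,J].$$
Also $x=\mathbb E[Z\mid y]-\mathbb E[Z\mid y,J]$. So $v-x$ is an orthogonal projection of $Z-\zeta$ in $L^2$. By (15) and the inequality $\|x\|^2\le2\langle v,x\rangle+\|x-v\|^2$,
$$\Delta_N\le2\,\mathbb E\langle v,x\rangle+\mathbb Ea^2.$$

Put $u=\tilde\theta(Y)-\theta$. Since $\mathbb E[v\mid y]=0$, we have $\mathbb E\langle v,x\rangle=-\mathbb E\langle v,u\rangle$. Integrate by parts conditionally on $(\vartheta,J,U)$; this is allowed because $H$ and $\nabla H$ grow polynomially in $Y$. We obtain
$$\mathbb E\langle v,x\rangle=\mathbb E[HD],\qquad D=\langle\zeta,u\rangle-\operatorname{div}\tilde\theta.$$
The second-order Stein formula for Lipschitz fields [BZ21, §2.1] states that
$$\mathbb ED^2=\mathbb E\big[u^\top\Sigma^{-1}u+\operatorname{tr}((\nabla\tilde\theta)^2)\big].$$
By (15) and (16), this is at most $C\,\mathbb E[(1+a^2)n\rho_n(S)]$. By (9), $\|H\|_2\le\ell+\sqrt2\le C\ell$. Therefore
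$$n\Delta\le1+\mathbb Ea^2+C\ell\sqrt{\mathbb E[(1+a^2)n\rho_n(S)]}\le\mathbb E\big[(1+a^2)(1+\varepsilon n\rho_n(S))\big]+\frac{C\ell^2}{\varepsilon}.$$
Lemma 8(b) now gives the oracle inequality.

**Optimality.** Suppose the last term could be replaced by $z/n$ for every list of $M$ estimators. Restrict to $a=0$ and to $S$ in the span of $\phi_1,\dots,\phi_d$. By sufficiency this is the model of Theorem 4 with variance $1/n$, and $\rho_n(S)\le d/n$. So $\varepsilon d+1+z\ge\mathcal P(d,M)\ge c_0\sqrt d\,\ell$ for all $d\ge\ell^2$. For small $\varepsilon$, the choice $d=\lceil(c_0\ell/(2\varepsilon))^2\rceil$ gives $z\ge c\ell^2/\varepsilon$. ∎

## 7. Proof of Proposition 6

**(a)** Let $t\to\infty$, $d=\lceil t^{-2/3}e^{t^2/2}\rceil$ and $\nu=de^{-t^2/2}\sim t^{-2/3}$. Split the cube $\{-t,t\}^d$ into $\Theta_1$ and $\Theta_2$ according to the parity of the number of negative coordinates. Let $f_j(Y)$ be the point of $\Theta_j$ nearest to $Y$.

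Distinct points of $\Theta_j$ differ in at least two coordinates. For $\theta\in\Theta_j$, a union bound gives
$$R(f_j,\theta)\le\sum_{k\ge2}\binom dk\,4t^2k\;\mathbb P(Z_1>t\sqrt k)\le4t\sum_{k\ge2}\frac{\sqrt k\,\nu^k}{k!}\le Ct^{-1/3}.$$
So $\min_jR(f_j,\theta)\to0$ uniformly on the cube.

Under the uniform prior on the cube, any estimator gets the sign of each coordinate wrong with probability at least $\mathbb P(Z_1>t)$. Each such error costs at least $t^2$. Its maximal risk on the cube is thus at least $dt^2\,\mathbb P(Z_1>t)\ge ct^{1/3}\to\infty$.

**(b)** We perturb a Gaussian prior at high frequency, in the spirit of the empirical Bayes lower bounds of [PW21]. Put $k^2=\frac12\log d$ and $b=e^{-k^2}=d^{-1/2}$. Let $J=\pm$ be a fair sign. Given $J$, let the coordinates of $\theta$ be independent, with density $1\pm\sin(2kx)$ relative to $N(0,1)$.

The coordinates of $Y$ then have density $1\pm b\sin(ky)$ relative to $N(0,2)$. So the Bayes rules act coordinatewise by
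$$m_\pm(y)=\frac y2\pm\frac{bk\cos ky}{1\pm b\sin ky}.$$
Their derivatives are $\frac12+O(bk^2)$, so they are 1-Lipschitz for large $d$. If $p_\pm$ are the two densities of $Y$, then
$$\Delta=\frac12\int\frac{p_+p_-}{p_++p_-}\|m_+-m_-\|^2\ge\frac14\int\min(p_+,p_-)\,\|m_+-m_-\|^2.$$

Let $p_0$ be the $N(0,2I_d)$ density. By Chebyshev's inequality, for large $d$ the event
$$\Big|b\sum_i\sin kY_i\Big|\le2,\qquad\sum_i\cos^2kY_i\ge d/4$$
has $p_0$-probability at least $1/2$. On this event $\|m_+-m_-\|^2\ge k^2$. Also $p_\pm\ge e^{-3}p_0$ there, because $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. Thus $\Delta\ge e^{-3}k^2/8=c\log d$, and Lemma 8(a) finishes the proof. ∎

## References

[B18] P. C. Bellec. Optimal bounds for aggregation of affine estimators. *Ann. Statist.* 46 (2018).

[BC17] H. Bauschke, P. Combettes. *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, 2nd ed. Springer, 2017.

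[BGH14] Y. Baraud, C. Giraud, S. Huet. Estimator selection in the Gaussian setting. *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014).

[BZ21] P. C. Bellec, C.-H. Zhang. Second order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49 (2021); arXiv:1811.04121.

[DRZ12] D. Dai, P. Rigollet, T. Zhang. Deviation optimal learning using greedy Q-aggregation. *Ann. Statist.* 40 (2012).

[DS12] A. Dalalyan, J. Salmon. Sharp oracle inequalities for aggregation of affine estimators. *Ann. Statist.* 40 (2012).

[FP07] D. Fourdrinier, S. Pergamenshchikov. Improved model selection method for a regression function with dependent noise. *Ann. Inst. Statist. Math.* 59 (2007).

[IZF13] A. Ingber, R. Zamir, M. Feder. Finite-dimensional infinite constellations. *IEEE Trans. Inform. Theory* 59 (2013).

[KP09] V. Konev, S. Pergamenshchikov. Non-parametric estimation in a semimartingale regression model. Part 1. Oracle inequalities. arXiv:0909.3151.

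[KP10] V. Konev, S. Pergamenshchikov. General model selection estimation of a periodic regression with a Gaussian noise. arXiv:1011.1328.

[LB06] G. Leung, A. Barron. Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* 52 (2006).

[LP17] G. Last, M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[MGS10] N. Merhav, D. Guo, S. Shamai. Statistical physics of signal estimation in Gaussian noise: theory and examples of phase transitions. *IEEE Trans. Inform. Theory* 56 (2010).

[N00] A. Nemirovski. Topics in non-parametric statistics. *Lecture Notes in Math.* 1738, Springer, 2000.

[P26] J. Peng. Optimal rates for aggregation of affine estimators. arXiv:2609.07166.

[Po94] G. Poltyrev. On coding without restrictions for the AWGN channel. *IEEE Trans. Inform. Theory* 40 (1994).

[PP18] E. Pchelintsev, S. Pergamenshchikov. Adaptive model selection method for a conditionally Gaussian semimartingale regression in continuous time. arXiv:1811.05319.

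[PW21] Y. Polyanskiy, Y. Wu. Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.

[T03] A. Tsybakov. Optimal rates of aggregation. *Proc. COLT*, 2003.
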